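# The 2-domination number of all tori and cylinders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rao and Talon determined the 2-domination number of every product of two paths. We extend their theorem to the other products of two paths or cycles. We give a closed formula for every torus $C_n\square C_m$, proved without a computer. When the shorter side $n$ is congruent to 1 modulo 3, the answer depends on $m$ modulo $2n$. We also give the exact value for all the cylinders $C_n\square P_m$ which remained open.

## Introduction

Colour some cells of a board black so that every white cell has two black neighbours. The least number of black cells needed is the *2-domination number* $\gamma_2$. On the infinite board, every third diagonal is enough. On a finite board the borders get in the way, and if we glue opposite sides the diagonals may fail to close up.

Rao and Talon [1, 2] solved the problem on all grids. Their lower bound uses the notion of *loss*, which comes from Guichard [3] and Gonçalves, Pinlou, Rao and Thomassé [4]. It relies on the loss being concentrated near the border, and Talon [1] asks how to deal with cylinders.

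Garzón, Martínez, Moreno and Puertas computed $\gamma_2(C_n\square P_m)$ for $n\le15$ [5] and for $m\le12$ [6]. For the remaining cylinders, Martínez, Castaño-Fernández and Puertas [7] proved the lower bound $(m+2)n/3$ and showed that it is exact when $3\mid n$. For tori, Shaheen [8] gave bounds and solved particular cases, and the general problem is listed as open in [5].

Our goal is to settle both families. Theorem 2.1 solves all tori. Its substantial case is that of a side congruent to 1 modulo 3. Theorem 3.1 solves the remaining cylinders, and improves the bound of [7] by a term linear in $m$ when $3\nmid n$. We use one computer-assisted result, an inequality of [7], and only to gain the last unit for cylinders with $n\equiv2\pmod 3$.

Section 1 gives the definitions and a first bound. Section 2 treats tori and Section 3 cylinders.

## 1. Definitions and a first bound

There are $n$ lines and $m$ columns, and each column is a cycle. We write $n=3k+\rho$ with $\rho\in\{0,1,2\}$. The neighbours N, S, E, W of the cell $(x,y)$ are $(x,y+1)$, $(x,y-1)$, $(x+1,y)$, $(x-1,y)$. Given a 2-dominating set $D$ of black cells, $D_j\subseteq\mathbb Z_n$ is its column $j$, and $a_j=|D_j|$. We shall often use the columns
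$$L=\{2,5,\dots,3k-1\},\qquad H=\{-\rho,\dots,0\}\cup\{3,6,\dots,3k-3\}.$$

A **domino** is a pair of adjacent black cells in a column, and a **triple** consists of three consecutive ones. An **$i$-gap** is a maximal sequence of $i$ white cells in a column. The **loss** of a cell is its number of black neighbours, minus 2 if it is white. The total loss of column $j$ is $\ell_j\ge0$.

**Fact 1.1.** *We have $\ell_j=a_{j-1}+4a_j+a_{j+1}-2n$. Each domino of column $j$ contributes 2 to $\ell_j$. If $\{y\}$ is a 1-gap of column $j$, then each neighbouring column meets $\{y-1,y,y+1\}$, and each such black cell contributes 1 to $\ell_j$.*

Indeed, a neighbouring column missing these three cells would have a white cell with three white neighbours.

Let $e_j$, $g_j$ and $s_j$ count, in column $j$, the dominoes, the 1-gaps, and the white cells whose N and S neighbours are white. Counting gaps gives
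$$3a_j-n=2e_j+g_j-s_j.$$
A domino **faces** a neighbouring column if its two neighbours there lie in a gap of length at least 3. An entirely white column counts as such a gap. Give column $j$ the charge $3a_j-n$, and let every domino send $3/4$ from its column to each column it faces.

**Lemma 1.2.** *A column $j$ with two neighbouring columns is faced by at least $2s_j$ dominoes. Its final charge is at least $\frac12(e_j+2g_j+s_j)\ge\rho/2$. It equals $\rho/2$ only if each of its dominoes faces both sides.*

*Proof.* In an $i$-gap with $i\ge3$, the $i-2$ inner cells have two black horizontal neighbours and each end has at least one. This gives $2(i-2)$ facing dominoes. An entirely white column is faced by $2n$ dominoes. So the final charge is at least $2e_j+g_j-s_j-\frac32e_j+\frac32s_j$. Finally, $e_j+2g_j+s_j\equiv n\pmod3$. ∎

Column bounds of the same form appear in Mollard's work on directed tori [9].

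## 2. The 2-domination number of tori of arbitrary size

This section proves the following theorem.

**Theorem 2.1.** *For all $3\le n\le m$,*
$$\gamma_2(C_n\square C_m)=\begin{cases} nm/3&\text{if }3\mid n\text{ and }3\mid m,\\ n(m+1)/3&\text{if }3\mid n\text{ and }3\nmid m,\\ (n+1)m/3&\text{if }n\equiv2\pmod3,\\ \frac12\big((2k+1)m+\min(r,\,4k+2-r)\big)&\text{if }n=3k+1,\end{cases}$$
*where $r$ is the integer in $[0,n]$ such that $3r\equiv\pm m\pmod{2n}$.*

For instance, $\gamma_2(C_n\square C_n)=(n^2+n+1)/3$ when $n\equiv1\pmod3$.

The first case follows from Lemma 1.2 and the diagonal pattern. We prove the last two formulas under the weaker assumption
$$m\ge n\quad\text{or}\quad3\mid m.\tag{1}$$
When $3\mid m$ and $m<n$, both equal $(n+1)m/3$. Exchanging lines and columns then gives the second case.

Let $n=3k+2$. Lemma 1.2 gives $|D|\ge(k+1)m$. Conversely, take translates of $\{0,3,\dots,3k\}$ as columns, each shifted by $1$ or $-2$ from the previous one. Every white cell is 2-dominated. With $i$ shifts by $-2$, the pattern closes up if $m-3i\equiv0\pmod n$, and (1) provides such an $i\in[0,m]$.

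**In the rest of this section, $n=3k+1$.** Then $H=\{0,3,\dots,3k\}$, $-H=H+1$ and $-L=L$. The **excess** of $D$ is $2|D|-(2k+1)m$. For $r\in\mathbb Z_{2n}$, let $\|r\|$ be its distance to 0, and put
$$f(r)=\min(\|r\|,\,4k+2-\|r\|)=\min(\|r\|,\,k+1+\|r-n\|).$$
The second expression shows that $f$ is subadditive. Also $f(r)\le2k+1$ and $f(r)\equiv r\pmod2$. We must show that the least excess is $f(r)$, where $3r\equiv m\pmod{2n}$.

### 2.1 Rigid columns

A white cell is **positive** if its N and W neighbours are black, or its S and E neighbours are. It is **negative** if this holds with E and W exchanged.

**Definition.** Column $j$ is **almost rigid**, with centre $y$ and sign $+$, if $D_j=y+L$ and all the cells of its 2-gaps are positive. It is **rigid** if moreover both ends of its 3-gap are positive and $a_{j\pm1}\le k+2$. Sign $-$ is defined with negative cells. The same notions for lines are obtained by exchanging the coordinates, which preserves positivity.

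A rigid column of sign $+$ satisfies $D_{j+1}\supseteq y+H$ and $D_{j-1}\supseteq y-H$. Put $c_j=a_j-k-1$, so that
$$\ell_j=4+c_{j-1}+4c_j+c_{j+1}.$$

**Lemma 2.2.**

1. *If no column is almost rigid, then $\sum_jc_j\ge0$.*
2. *If no column is rigid, then $\sum_jc_j\ge-m/(2k+1)$.*
3. *If $0$ and $t$ are consecutive rigid columns, then $\sum_{0<j<t}c_j\ge-\max(t-3,0)/(2k+1)$.*

*Proof.* **Columns of small loss.** Suppose that $c_j=-1$ and $\ell_j\le1$. The column has no domino and no 1-gap, so it is a translate of $L$. Each neighbouring column meets each 2-gap $\{y,y+1\}$, since otherwise it contains $y-1$ and $y+2$, and $\ell_j\ge2$.

We may therefore choose, for each end of a gap, a black horizontal neighbour, its *server*, so that the two servers of a 2-gap lie on opposite sides. Both horizontal neighbours of the centre also count as servers. A gap whose ends are served from opposite sides has sign $+$ if its lower end is served from the east, and sign $-$ otherwise.

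Call the column *bent* if both ends of its 3-gap are served from the same side. Call it *twisted* if it is neither bent nor rigid. A twisted column has $c_{j\pm1}\in\{0,1\}$ and has gaps of both signs, so $k\ge2$. It has a black cell $z$ for which both $z\pm1$ are served from the east, and another for which they are served from the west.

If it has $c_{j+1}=0$, then column $j+1$ contains only servers. That column has a domino and the 1-gap $\{z\}$, so $\ell_{j+1}\ge4$ and $c_{j+2}\ge1$. Symmetrically, $c_{j-1}=0$ implies $c_{j-2}\ge1$. In the latter case $\{z-1,z,z+1\}$ is a 3-gap of column $j-1$, and we record that
$$D_{j-1}\text{ has no triple},\quad z\in D_j,\quad z\pm2\in D_{j-1},\quad\{z-1,z,z+1\}\subseteq D_{j-2}.\tag{2}$$

**Discharging.** Give each non-rigid column the weight $c_j$ and apply two rules.

* (R1) A column with $c_j>0$ sends $c_j/2$ to each non-rigid neighbouring column with negative $c$.
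* (R2) If column $j$ is twisted and $c_{j+\varepsilon}=0$, where $\varepsilon=\pm1$, then column $j+2\varepsilon$ sends it $1/2$.

No column sends more than half its weight in one direction, and nothing crosses a rigid column. A non-rigid column with $c_j<0$ receives at least $\ell_j/2-2-2c_j$. This is at least $-c_j$ unless $c_j=-1$ and $\ell_j\le1$. A twisted column receives at least $1/2$ from each side.

A column bent towards the east has $c_{j+1}\ge1$. It ends with a negative weight only if $c_{j+1}=1$. Then $c_{j-1}\le0$, and its final weight is $-1/2$. Call such a column, or its mirror image, *poor*. Call a column *rich* if its final weight is at least $1/2$.

A *run* is a maximal interval of non-rigid columns in which $c$ alternates between $-1$ and $1$. A poor column is an end of its run.

**Claim.** *Let columns $0,\dots,p$ form a run, with column $0$ poor and column $p$ not rich. Then column $0$ is almost rigid, and either $p\ge2k$, or $p\ge2k-3$ and column $p$ sends weight eastwards by (R2).*

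*Proof of the claim.* Take $D_0=L$. Then $D_1$ consists of $\{-1,0,1\}$ and one cell in each 2-gap of $L$. Each of its $k$ gaps has length at most 3 and contains one element of $L$. If $d$ of them are 3-gaps, then $d+1$ are 1-gaps.

Column 2 contains these 3-gaps entirely, the cell outside $L$ of each 2-gap, and a cell near each 1-gap by Fact 1.1. So $a_2\ge k+2d$. If $d\ge1$, then $p=1$ and column 1 is rich. Hence column 1 has a single 1-gap $\{h\}$.

Suppose that $h\ne\pm2$. Column 2 contains the $k-1$ cells
$$3,6,\dots,h-2,\qquad h+2,h+5,\dots,3k-2,$$
and one of $h-1,h,h+1$. If $c_2\ge0$, then $p=1$. Rule (R2) does not apply, because (2) would require the two further cells $\pm2$, so column 1 is rich. If $c_2=-1$, Fact 1.1 gives $\ell_2\ge3$ for each of the three choices. Then $c_3\ge2$, so $p=2$ and column 2 is rich.

Thus $h=\pm2$, which means that all the 2-gaps of column 0 have the same sign. Column 0 is almost rigid. By reflection we take $h=2$, and we assume that $p\le2k-1$.

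Call column $i$ *standard* if it has exactly one 1-gap, the lowest cell of every longer gap has a white W neighbour, and:

* for odd $i$, its black cells are isolated except for one triple, and its other gaps are 2-gaps;
* for even $i$, its black cells are isolated, it has one 4-gap, and its other gaps are 2-gaps.

Let $\eta_i$ count the 2-gaps met when going up from the triple or 4-gap to the 1-gap. We show by induction that every column $1\le i\le p$ is standard, with $\eta_i\le\lfloor(i-1)/2\rfloor$. This holds for $i=1$.

Let column $i$ be standard, with 1-gap $\{h\}$. Column $i+1$ contains the lowest cell of each 2-gap, the three lowest cells of the 4-gap if there is one, and one of $h-1,h,h+1$. These are $k$ cells for odd $i$ and $k+2$ for even $i$. If $i<p$, it contains nothing else. Also $\eta_i\le k-2$ in that case, so the 1-gap is not directly below a triple, and $h+2\in D_{i+1}$. There are three choices.

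* **The cell is $h$.** Column $i+1$ is standard with 1-gap $\{h+1\}$. The number $\eta$ increases by one for even $i$ and is unchanged for odd $i$.
* **The cell is $h-1$.** Unless $i$ is odd and $\eta_i=0$, column $i+1$ is standard with 1-gap $\{h-2\}$, and $\eta$ does not increase. In the exceptional case it is a translate of $L$ in which all ends of gaps are positive. It is not rigid, so $c_{i+2}\ge2$. It is then a rich last column, which is excluded.
* **The cell is $h+1$.** For odd $i$ we get $\ell_{i+1}\ge3$, so $c_{i+2}\ge2$. For even $i$, the 3-gap $\{h-2,h-1,h\}$ and the $k-2$ other gaps force a triple and $k-2$ more cells in column $i+2$. So $c_{i+2}\ge0$, and (2) rules out (R2). In both cases column $i+1$ is a rich last column, which is excluded.

This completes the induction. If $p$ were even, we would have $c_{p+1}\ge1$, hence $c_{p+1}\ge2$ by maximality, and column $p$ would be rich. So $p$ is odd and $c_{p+1}\ge-1$. By maximality, column $p$ sends nothing eastwards by (R1). It therefore does so by (R2), and (2) holds with $j=p+2$.

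Suppose that $\eta_p\le k-3$. Then $\{z-6,z-5\}$ and $\{z-3,z-2\}$ are 2-gaps of column $p$. Column $p+1$ consists of the $k$ cells listed above and $z-2$, so it misses $z-5$ and $z-4$. This forces $z-5\in D_{p+2}$. But a translate of $L$ cannot contain both $z$ and $z-5$. Hence $\eta_p\ge k-2$ and $p\ge2k-3$, which proves the claim.

**Summing the weights.** The claim gives statement 1. It also shows that a run of negative total weight is of one of two kinds:

* it has at least $2k+1$ columns and weight at least $-1$;
* it has weight at least $-1/2$ and, together with the column crossed by (R2), at least $2k-1\ge k+1$ columns.

These sets of columns are disjoint, which gives statement 2. None of their columns is next to a rigid one. Indeed, a neighbour of a rigid column has $c\ge0$, is rich if it ends a run with a poor column, and is not crossed by (R2). This gives statement 3. ∎

### 2.2 Counting between two columns

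The next lemma combines information on two columns with information on one line.

**Lemma 2.3.** *Let $D_0=\alpha+L,\ D_1,\dots,\ D_t=\beta+L$ be columns such that the white cells of columns $1,\dots,t-1$ are 2-dominated, with $0<\alpha<n$, $0\le\beta<n$ and $t+2\beta\ge2\alpha$. Assume one of the following:*

* *$D_1\supseteq\alpha+H$ and $D_{t-1}\supseteq\beta-H$;*
* *columns $0$ and $t$ are the same column of a torus, almost rigid with sign $+$.*

*Let $0<\xi<t$ satisfy $\xi+\alpha\equiv1$ and $t-\xi\equiv\beta\pmod3$. Assume that each cell $(x,0)$ with $0<x<t$ and $x\equiv\xi\pmod 3$ is white, has a black N or E neighbour, and has a black S or W neighbour. Then*
$$a_1+\dots+a_t\ge kt+\frac{n+t+\alpha-\beta+1}3.$$

*Proof.* Congruences are modulo 3. We work in the rectangle $[0,t]\times[0,n]$, in which line $n$ repeats line 0. A cell $(x,y)$ is *marked* if $x-y\equiv\xi+1$. A *pair* is a set $\{(x,y),(x,y+1)\}$ in the rectangle with $0<x<t$ and $x-y\equiv\xi$.

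The pairs and marked cells cover each cell of columns $1,\dots,t-1$ once, except for the white cells $(x,0)$ with $x\equiv\xi$, which are covered twice. The number of pairs is
$$k(t-1)+\lceil\xi/3\rceil+\lceil(t-\xi)/3\rceil-1.$$

The *level* of $(x,y)$ is $x+2y$, and that of the pair above is $x+2y+1$. Levels at most $2\alpha$ are *low*, and the others are *high*. We assign a marked black cell to each entirely white pair.

* A low pair gets $(x+1,y)$ if that cell is black. Otherwise both $(x,y-1)$ and $(x-1,y)$ are black, and it gets $(x,y-1)$.
* A high pair gets $(x-1,y+1)$ if that cell is black. Otherwise both $(x,y+2)$ and $(x+1,y+1)$ are black, and it gets $(x,y+2)$.

By the hypothesis on line 0, the assigned cell lies in the rectangle. Low pairs get low cells and high pairs get high cells. The assignment is injective: when a second choice is made, the only competing pair contains the other black cell mentioned in the rule.

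The marked black cells of column 0 lie below $\alpha$, so they are low. Those of column $t$ lie above $\beta$, so they are high. Hence all assigned cells are in columns $1,\dots,t-1$. It follows that $a_1+\dots+a_{t-1}$ is the number of pairs, plus the number of entirely black pairs, plus the number of unassigned marked black cells in these columns.

Consider the following marked cells of the rectangle:
$$(1,\alpha-1),(1,\alpha-4),\dots\qquad\text{and}\qquad(t-1,\beta+1),(t-1,\beta+4),\dots$$
There are $\lceil\alpha/3\rceil$ of the first kind, all low, and $\lceil(n-\beta)/3\rceil$ of the second kind, all high. None is assigned. Indeed, $(1,y)$ could only be a second choice, which requires $(0,y+1)$ to be black, and that cell is white. The second kind is symmetric.

All these cells are black, except possibly the first of each list in the almost rigid case. If $(1,\alpha-1)$ is white, then $\{(t-1,\alpha-1),(t-1,\alpha)\}$ is a black pair. If $(t-1,\alpha+1)$ is white, then $\{(1,\alpha),(1,\alpha+1)\}$ is a black pair. Each listed cell therefore yields one unit.

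Finally, $\lceil a/3\rceil+\lceil b/3\rceil=(a+b+2)/3$ whenever $a+b\equiv1$. Apply this to $(\alpha,\xi)$ and $(n-\beta,t-\xi)$, and add $a_t=k$. ∎

### 2.3 Gluing pieces into a new torus

To find the line required by Lemma 2.3, we build another torus and apply Lemma 2.2 to its lines.

**Definition.** A **piece** of length $t\ge2$ is a sequence of columns $D_0=L,\dots,D_t=v+L$ with $D_1\supseteq H$ and $D_{t-1}\supseteq v-H$, in which the white cells of the inner columns are 2-dominated. Its **excess** $T$ and its **shift** $r\in\mathbb Z_{2n}$ are given by
$$T=\sum_{j=1}^t(2a_j-2k-1),\qquad3r\equiv t+2v\pmod{2n}.$$

The numbers $T$, $t$ and $r$ have the same parity. They add up when pieces are translated and concatenated. If $3r\equiv t\pmod{2n}$, the piece closes up into a 2-dominating set of the torus with $t$ columns.

We can extend a piece by replacing its last column $v+L$ as follows.

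| Operation | New columns | Length | Excess | Shift |
|---|---|---|---|---|
| A | $v+L,\ v+H,\ v-1+L$ | $+2$ | $0$ | $0$ |
| B⁺ | $v+2+H,\ v+1+L$ | $+1$ | $+1$ | $+1$ |
| B⁻ | $v-1+H,\ v-2+L$ | $+1$ | $+1$ | $-1$ |

The result is a piece. Indeed, $H+2=L\cup\{1\}$ and $H-1=L\cup\{-1\}$. In each 2-gap of the new translate of $H$, the upper cell has a black W neighbour and the lower cell has a black E neighbour.

Call a column **regular** if it has no 1-gap, each white cell with a black N neighbour has a black W neighbour, and each white cell with a black S neighbour has a black E neighbour. Rigid columns of sign $+$ are regular, and so are the columns produced by these operations in a closed piece.

**Lemma 2.4.** *Consider a 2-dominating set of excess $T'$ in a torus with $m'\equiv1\pmod3$ columns. If $m'+3T'<4n$, then some line is almost rigid. Its centre is not in a regular column. If $m'>4$ and there are three consecutive regular columns, its sign is not $-$.*

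*Proof.* The inequality says that there are fewer than $n(m'+2)/3$ black cells, so Lemma 2.2(1) applies to the lines. The centre of the line has black N and S neighbours, so its column is not regular.

In three consecutive regular columns the line has at least two white cells. Each has exactly one black vertical neighbour and one black horizontal neighbour, and is positive, so it is not negative. If $m'>4$, one of them lies in a 2-gap of the line. ∎

**Proposition 2.5.** *A piece with $t\le T+2$ satisfies $T\ge f(r)$.*

*Proof.* Suppose not. By parity, $t\le T+2\le f(r)\le2k+1$. We first close the piece.

*Case 1: the shift is $r\in[0,n]$.* If $r<2k+1$, apply B⁺ until $r=2k+1$. The result is still a counter-example, so we may assume that $r\ge2k+1$. Now apply A $(r-t)/2$ times and B⁺ $n-r$ times. This gives a torus with $m'=n$ and $T'=T+n-r<n$.

*Case 2: the shift is $-r$, with $r\in[0,n]$.* Apply A until the length is $m'=4n-3r$. This gives a torus with $T'=T<r$.

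In both cases $m'+3T'<4n$ and columns $t,\dots,m'$ are regular. As $m'\ge n$, either $m'\ge t+2$ or $m'=4$. Lemma 2.4 gives an almost rigid line of sign $+$, the sign condition being empty when $m'=4$. Make it line 0. Its centre $\xi$ satisfies $0<\xi<t$. The cell which B⁺ may have added to column $t$ has a black W neighbour, so it is not on this line.

Let $\alpha,\beta\in[0,n-1]$ be the heights of the centres of the original columns $0$ and $t$. We describe the cell $(t,0)$ in two ways, modulo 3.

| Residue | If $\beta$ has this residue | If $t-\xi$ has this residue |
|---|---|---|
| 0 | white, W black | white, W black, E white |
| 1 | white, E black | white, E black, W white |
| 2 | black | black |

Thus $t-\xi\equiv\beta\pmod3$. The same argument in column $m'$ gives $\xi+\alpha\equiv1\pmod3$. Also $\alpha\ne0$, because line 0 has no 1-gap.

In Case 1, these congruences and the definition of the shift give
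$$t+2(\beta-\alpha)\equiv3r-2n\pmod{6n}.$$
The left side lies in $(-2n,3n)$ and the right side in $[1,n]$, so they are equal. Each cell $(x,0)$ with $0<x<t$ and $x\equiv\xi\pmod3$ is the centre of the line or is positive. Lemma 2.3 therefore applies to the piece and gives
$$T\ge\frac{2n+2-t-2(\beta-\alpha)}3=4k+2-r.$$

In Case 2, apply Lemma 2.3 to the new torus with the coordinates exchanged. Line 0 plays the part of the almost rigid column, and column 0 supplies the required white cells. We get at least $(m'n+m'+1)/3$ black cells, that is,
$$T\ge(m'+2)/3=4k+2-r.$$

Both conclusions contradict $T<f(r)$. ∎

**Lemma 2.6.** *Let $0$ and $t$ be rigid columns of opposite signs, and define $T$ as for a piece. If $t\le T+2$, then $T\ge k$.*

*Proof.* We may assume that $D_0=L$ has sign $+$. Suppose that $T\le k-1$.

If $k=1$, then $t=2$ and $D_1=H$. The sign of column 2 forces $D_2=L$, and the cell $(1,1)$ is not 2-dominated.

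If $k\ge2$, put $i$ copies of the piece $(L,H,L-1)$ before column 0, and follow the whole sequence by its upside-down image. This closes up into a torus with $m'=2t+4i$ and $T'=2T$. Choose $i\in\{1,2,3\}$ so that $m'\equiv1\pmod3$. Then
$$m'+3T'\le8T+16\le8k+8<4n.$$
By Lemma 2.4 some line is almost rigid, and its sign is not $-$. The upside-down version of the lemma shows that its sign is not $+$ either, a contradiction. ∎

### 2.4 The lower bound

Let $D$ have excess $T$, and let $3r\equiv m\pmod{2n}$. Since $T\equiv f(r)\pmod2$ and $f(r)\le2k+1$, we are done whenever $T\ge2k$.

Suppose that no column is rigid. Lemma 2.2(2) gives $T=m+2\sum c_j\ge m/3$, which is enough if $m\ge2n$. If $m<2n$ and $m\equiv0,1,2\pmod3$, then by (1) the value $f(r)$ is at most $m/3$, $(m+2)/3$, $(2n-m)/3$ respectively. Each of these is at most $\lceil m/3\rceil$.

Otherwise, fix a sign for each rigid column and cut the torus at all of them. A stretch of length $t\ge2$ has excess $t-2+2\sum_{0<j<t}c_j$. If this sum of the $c_j$ equals $-g<0$, Lemma 2.2(3) gives $t-3\ge(2k+1)g$, so the excess is at least $2k$. In particular, every stretch has non-negative excess. We may therefore assume that the length of each stretch is at most its excess plus 2.

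If both signs occur, Lemma 2.6 applies to two stretches, and $T\ge2k$. If only one occurs, we may take it to be $+$ by reflection. The stretches are then pieces whose shifts add up to $r$. Proposition 2.5 and the subadditivity of $f$ give $T\ge f(r)$.

### 2.5 Optimal 2-dominating sets

Let $r\in[0,n]$ be as in Theorem 2.1. If $r\le2k+1$, start from the piece $(L,H,L-1)$. Apply B⁺ or B⁻ $r$ times, so that three times the shift is $m$ modulo $2n$. Then apply A until the length is $m$. This is possible because $m\equiv r\pmod2$ and (1) gives $m>r$. The piece closes up and has excess $r$.

If $r>2k+1$, start instead from $D_0=L$, $D_{k+3}=k-1+L$ and
$$D_j=\{3-2j,\,6-2j,\dots,j-3\}\cup\{j-1,\,j+2,\dots,n+1-2j\}\qquad(1\le j\le k+2).$$
The two progressions have $j-1$ and $k+2-j$ terms. All gaps of these inner columns have length 1 or 2. In each 2-gap, the upper cell has a black W neighbour and the lower cell has a black E neighbour. So this is a piece of length $k+3$, excess $k+1$ and shift $n$.

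After $n-r$ operations B⁺ or B⁻, it has the required shift, excess $4k+2-r$, and length at most $2k+2\le m$. We finish with operations A. This proves Theorem 2.1. ∎

## 3. Adaptation to cylinders

**Theorem 3.1.** *For $m\ge13$ and $n=3k+\rho\ge16$,*
$$\gamma_2(C_n\square P_m)=k(m+2)+\left\lceil\frac{\rho(m-1)}2\right\rceil.$$

This is exactly the range not covered by [5, 6]. The formula also agrees with the values computed in [5] for $6\le n\le15$ and $m\ge7$. We number the columns from 1 to $m$.

### 3.1 The border

The next lemma refines the fact that three consecutive columns have black density at least $1/3$. For related bounds on rectangles, see [10].

**Lemma 3.2.** *Let $\sigma=a_1+\dots+a_5-2n$. The number of dominoes of column 5 which face column 6 is at most $2\sigma$. In particular, $\sigma\ge0$.*

*Proof.* Let $u_y,v_y,w_y\in\{0,1\}$ indicate the black cells of line $y$ in columns 3, 4 and 5. Put
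$$\lambda_y=u_y+v_y+u_{y+1}+v_{y+1}+\max(w_y,w_{y+1})-2,$$
so that $\sum_y\lambda_y=2(a_3+a_4+a_5-n)-e_5$. We repeatedly use
$$v_y=0\ \Longrightarrow\ w_{y-1}+w_y+w_{y+1}\ge1.\tag{3}$$

Call line $y$ *hollow* if $u_y=v_y=0$. It then satisfies $w_y+v_{y-1}+v_{y+1}\ge2$ and $u_{y-1}+u_{y+1}\ge1$. The last sum is 2 if $(2,y)$ is white.

A *step* goes from a non-hollow line to the next one. Its value is the sum of the $\lambda_y$ along it. There are three kinds.

* A step between adjacent lines has value at least 0. It is null only if both lines have $u+v=1$ and $w=0$.
* A step over one hollow line $y$ has value at least $u_{y-1}+u_{y+1}-1\ge0$, by (3) and the inequalities above. It is positive if $(2,y)$ is white.
* A step over two hollow lines has value $1-1+1=1$.

Say that a line is WW or BB if its first two cells are both white or both black. Then $n-a_1-a_2$ is the number of WW lines minus the number of BB lines. The two lines next to a WW line are black in column 1, and at least one of them is BB.

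Call a *chain* a maximal alternating sequence of WW and BB lines whose two ends are WW. There are at least $n-a_1-a_2$ chains. Consider one, on lines $0,\dots,2h$, with $h\ge1$. The cells $(2,-1)$ and $(2,2h+1)$ are white, so $u_0=u_{2h}=1$.

Give the chain all steps with an endpoint in it. No step is given twice: line $2h+1$ is not WW, and if it is hollow then $(2,2h+2)$ is black.

Follow these steps upwards as long as they are null.

1. If the step ending at line 0 is null, then $v_0=w_{-1}=w_0=0$, so $w_1=1$.
2. If the next is null, it passes over line 1, and $u_2=0$. Hence $h\ge2$, and the cell $(3,2)$ forces $u_3=1$.
3. If the step from 2 to 3 is null, then $v_3=w_2=w_3=0$, so $w_4=1$.
4. The following step is then positive, because $w_4=1$ and $(2,4)$ is white.

The same holds downwards from line $2h$. So the chain has value at least 1.

Suppose that its value is exactly 1, and let its positive step go from $y$ to $y'$. This is neither the first nor the last step, because the null steps described above never reach the opposite end of the chain. Thus
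$$y\in\{0,2,3\},\qquad y'\in\{2h,\,2h-2,\,2h-3\}.$$
If $y\ne2$ and $y'\ne2h-2$, then $w_{y+1}=1$ and $w_{y'}=v_y=v_{y'}=0$. Line $y+1$ is hollow and $v_y=v_{y+2}=0$, which is impossible.

By symmetry, then, $y=2$ and $y'=3=2h-3$. The downward description gives $w_2=1$ and $v_3=w_3=w_4=0$. So column 5 has a domino on lines 1 and 2, while $(6,0)$ and $(6,3)$ must be black. This domino does not face column 6.

Hence, if $d$ dominoes of column 5 do not face column 6, then $\sum\lambda_y+d\ge2(n-a_1-a_2)$. This says that $2\sigma\ge e_5-d$. ∎

### 3.2 The lower bound

We use the charges of Section 1. The first five columns start with a total of $n+3\sigma$. By Lemma 3.2 they keep at least $n+3\sigma/2\ge n$, and the last five keep at least $n$ too. Lemma 1.2 now gives $3|D|-nm\ge2n+\rho(m-10)/2$, that is,
$$|D|\ge k(m+2)+\rho(m-2)/2.\tag{4}$$
It remains to show that (4) is strict when $\rho>0$.

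Suppose that equality holds. Then $\sigma=0$, and no charge passes between columns 5 and 6. Columns 6, 7 and 8 end with charge $\rho/2$, so each has $e_j+2g_j+s_j=\rho$ and all its dominoes face both sides. Hence $e_6=0$.

We cannot have $s_6=\rho$, since that would give $e_7\ge2\rho$. So $\rho=2$, $g_6=1$ and $s_6=0$. The same argument one column further gives $e_7=s_7=0$ and $g_7=1$. Thus $a_6=a_7=k+1$, and $\ell_6\ge2$ gives $a_5\ge k+1$.

We now use the following computer-assisted result.

**Lemma 3.3** ([7, Lemma 3]). *Let $m\ge13$ and $n\ge16$. Let $R$ be the part of a 2-dominating set lying in the first five columns. Let $A$ and $B$ be the sets of cells outside $R$ with at least two, and exactly one, neighbours in $R$. Then $4|R|-2|A|-|B|\ge2n$.*

Let $\varphi$ count the cells of $B$ in column 5. Then $|R|=2n$, $|A|=3n-\varphi$ and $|B|=\varphi+a_5$, so the lemma gives $\varphi\ge a_5\ge a_6$. Each of these $\varphi$ cells has a black E neighbour. Hence the W neighbour of every black cell of column 6 is in $B$.

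Let $\{0\}$ be the 1-gap of column 6. The cells $(5,\pm1)$ are in $B$, so $(5,0)$ is black by Fact 1.1, and $(5,\pm2)$ are white. This forces $(7,\pm2)$ to be black. Column 7 also meets $\{-1,0,1\}$, so it has a domino or two 1-gaps. This contradiction proves the lower bound.

### 3.3 Optimal 2-dominating sets

Every white cell is 2-dominated in the sequence of columns
$$H+1,\ L,\ H,\ L-1,\ H-1,\ L-2,\ \dots$$
To make a left border, put before $H+1$ the complement of $((H+1)\setminus\{1\})\cup\{2\}$. The first two columns then contain $n$ black cells. The pattern is invariant under a half-turn, so we can make a right border in the same way after a translate of $H$.

For odd $m$ this gives
$$2n+k(m-4)+\rho(m-5)/2=k(m+2)+\rho(m-1)/2$$
black cells. For even $m$ there are three cases.

* If $\rho=0$, then $H$ is a translate of $L$, and the same construction works.
* If $\rho=1$, take the set for $m-1$ columns. Replace $L$ by $H+2,\ L+1$, and shift the following columns by 1. This adds $k+1$ black cells.
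* If $\rho=2$, make the left border with the following four columns before $H+1$:
$$\begin{aligned}D_1&=\mathbb Z_n\setminus(\{1,3,5\}\cup\{7,10,\dots,3k+1\}),&D_2&=\{1,4,\dots,3k+1\},\\ D_3&=\{0,3\}\cup\{5,8,\dots,3k-1\},&D_4&=\{2\}\cup\{3,6,\dots,3k\}.\end{aligned}$$
Every white cell is 2-dominated. These columns contain $5k+3$ black cells, and the total is $k(m+2)+m-1$.

This proves Theorem 3.1. ∎

## 4. Conclusions and perspectives

Together with [2, 5, 6], Theorems 2.1 and 3.1 give the 2-domination number of every Cartesian product of two graphs which are paths or cycles. We have not treated the Roman domination, the other problem solved on grids in [1, 2]. It would be interesting to know whether rigid columns and gluing can also solve it on cylinders and tori.
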